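\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Mass bounds and decay pattern of the tensor tetraquark $bb\overline{c}\overline{c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass and strong decays of the diquark-antidiquark state $T=bb\overline{c}\overline{c}$ with $J^{\mathrm{P}}=2^{+}$ are investigated in nonrelativistic quark dynamics. Its mass $m$ is proved to be at least an explicit weighted average of quarkonium masses with orbital momenta $\ell=0,1,2,\ldots$. The inequality holds for confining potentials of any shape and is saturated by harmonic forces. Measured levels, with flavor independence used for the orbital excitations of $B_c$, give $m\geq 12.849(2)~\mathrm{GeV}$, which is $230~\mathrm{MeV}$ above the standard potential-independent limit. For the logarithmic potential we also prove $m\leq 12.943~\mathrm{GeV}$. The decays $T\to B_c^-B_c^-$ and $B_c^-B_c^{\ast-}$ are shown to proceed at first order only through the tensor force. Their widths are derived in closed form in the Born approximation and amount to about $65$ and $9~\mathrm{keV}$, two to three orders of magnitude below the sum rule predictions. The state $T$ should therefore decay almost exclusively to $B_c^{\ast-}B_c^{\ast-}$.
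\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The structures found by the LHCb, ATLAS, and CMS Collaborations in the di-$J/\psi$ spectrum \cite{LHC} have turned hadrons made of four heavy quarks into an experimental subject. Among such hadrons the mesons $bb\overline{c}\overline{c}$ are especially simple. Their constituents cannot annihilate into gluons, so their fate is decided by their position relative to the $B_c^{(\ast)}B_c^{(\ast)}$ thresholds. All of these thresholds are now known, since the vector meson $B_c^{\ast}$ has been observed \cite{ATLASBc}.

The tensor state $T$ with color structure $\overline{\mathbf{3}}_c\otimes\mathbf{3}_c$ was studied with QCD sum rules by Agaev, Azizi, and Sundu \cite{AAS}. They found $m=(12.795\pm0.095)~\mathrm{GeV}$ and $\Gamma=55.5^{+10.6}_{-9.9}~\mathrm{MeV}$, with three quarters of the width coming from the modes $B_cB_c$ and $B_cB_c^{\ast}$. Other predictions for the mass range from $12.37~\mathrm{GeV}$ \cite{WangChen}, which would make $T$ stable against strong decays, to $12.86$--$12.97~\mathrm{GeV}$ in quark models \cite{WMZ,Liu,Galkin,Wang26}. The recent analysis \cite{Wang26} also computes fall-apart widths, but its interaction is central and cannot produce these two modes. A complex-scaling calculation finds neither a bound state nor a resonance below $13.3~\mathrm{GeV}$ \cite{Wu}.

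Each quark-model number depends on a chosen potential. Without such a choice, the standard splitting of the Hamiltonian into pairs \cite{RVV,Anwar} gives
\begin{equation}
m\geq m_0\equiv\tfrac12(m_\Upsilon+m_{J/\psi})+m_{B_c^\ast}=12.618~\mathrm{GeV}.
\label{eq:Naive}
\end{equation}
This does not even decide whether the channel $B_c^\ast B_c^\ast$ is open. The Hall-Post inequalities \cite{HP,RVV} are much more accurate, but they involve mesons with unphysical quark masses, whose energies again depend on the potential. For baryons, Basdevant, Martin, and Richard related such energies to the physical $1P$-$1S$ splitting \cite{BMR,MR}. They used an inequality of Bertlmann and Martin \cite{BM} and a condition on the shape of the potential. These works are the closest antecedents of our mass bound.

In this article we remove the shape condition and strengthen that relation by solving a chain of inequalities that links all orbital momenta. The outcome is a sharp lower bound on $m$ in terms of physical meson masses. We also calculate the two $D$-wave widths at the first order in which they appear. The mass bounds are rigorous for the Hamiltonian specified below, whereas the widths involve further approximations.

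The bounds are derived and compared with the literature in Sec.~\ref{sec:Mass}. Sections \ref{sec:PP}, \ref{sec:PV}, and \ref{sec:VV} deal with the decays to $B_c^-B_c^-$, $B_c^-B_c^{\ast-}$, and $B_c^{\ast-}B_c^{\ast-}$. Section \ref{sec:Sum} contains our conclusions.

\section{Mass of the tensor tetraquark $bb\overline{c}\overline{c}$}
\label{sec:Mass}

We label the quarks by $1,2$ and the antiquarks by $3,4$, and consider the Hamiltonian
\begin{equation}
H=\sum_i\Big(m_i+\frac{\mathbf{p}_i^2}{2m_i}\Big)+\sum_{i<j}c_{ij}V_{ij},
\label{eq:H}
\end{equation}
where $c_{ij}=-\frac{3}{16}\lambda_i\cdot\lambda_j$. Here $V_{ij}$ is the potential of a color-singlet meson with the flavors of the pair, including its spin-spin term. Spin-orbit and tensor forces are treated as first-order perturbations. They shift neither a state with $L=0$ nor the centroid of a meson multiplet.

For total quark spin $S=2$ every pair is a spin triplet. Only three central functions $V_f(r)$ then occur, with $f=bb,cc,bc$. We assume that they are continuous for $r>0$, are at most Coulomb singular at the origin, and tend to $+\infty$ at large $r$. They are otherwise arbitrary and need not be related to each other.

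In the color state $|\overline{3}3\rangle$ one has $c_{12}=c_{34}=1/2$, and the other four operators have the mean value $1/4$. We introduce $\mathbf{x}=\mathbf{r}_1-\mathbf{r}_2$, $\mathbf{y}=\mathbf{r}_3-\mathbf{r}_4$, and $\mathbf{z}=(\mathbf{r}_1+\mathbf{r}_2-\mathbf{r}_3-\mathbf{r}_4)/2$. The quark-antiquark separations are
\begin{equation}
\mathbf{r}_{\epsilon\epsilon'}=\mathbf{z}+\tfrac12(\epsilon\mathbf{x}+\epsilon'\mathbf{y}),\qquad\epsilon,\epsilon'=\pm1 .
\end{equation}
With $w=m_c/(m_b+m_c)$ and $\mu=wm_b$, the projection of $H$ on this color-spin state is, in the rest frame,
\begin{eqnarray}
H_T&=&2m_b+2m_c+\frac{\mathbf{p}_x^2}{m_b}+\frac{\mathbf{p}_y^2}{m_c}+\frac{\mathbf{p}_z^2}{4\mu}\notag\\
&&+\frac{V_{bb}(x)+V_{cc}(y)}{2}+\frac14\sum_{\epsilon\epsilon'}V_{bc}(r_{\epsilon\epsilon'}).
\label{eq:HT}
\end{eqnarray}
As is usual for a diquark-antidiquark state, we define $m$ as the lowest eigenvalue of $H_T$. Equivalently, it is the least mean value of $H$ among all states with color $\overline{3}3$ and $S=2$. The eigenfunction is unique and positive. It therefore has $L=0$, is even in $\mathbf{x}$ and in $\mathbf{y}$ as the Pauli principle requires, and has $J^{\mathrm{P}}=2^+$.

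The first step is a decomposition of the optimized Hall-Post type \cite{HP}. Consider the meson Hamiltonians with rescaled kinetic energy,
\begin{equation}
h_f(\kappa)=m_i+m_j+\kappa\frac{\mathbf{p}^2}{2\mu_f}+V_f(r),
\end{equation}
where $\mu_f$ is the reduced mass. Let $E^f_\ell(\kappa)$ be the lowest level with orbital momentum $\ell$. The physical triplet centroids are $M^f_\ell=E^f_\ell(1)$.

Choose $\kappa_b,\kappa_c\in[1,2]$ and define $\overline\kappa$ by
\begin{equation}
\sqrt{\overline\kappa}=\frac{1}{\sqrt2}+\frac{\sqrt{(2-\kappa_b)w}+\sqrt{(2-\kappa_c)(1-w)}}{2}.
\label{eq:Kappa}
\end{equation}
This is the condition for the momentum
\begin{eqnarray}
\mathbf{q}_{\epsilon\epsilon'}&=&\frac{1}{\sqrt{\overline\kappa}}\Big[\frac{\mathbf{p}_z}{\sqrt2}+\epsilon\sqrt{(2-\kappa_b)w}\,\mathbf{p}_x\notag\\
&&+\epsilon'\sqrt{(2-\kappa_c)(1-w)}\,\mathbf{p}_y\Big]
\end{eqnarray}
to be canonically conjugate to $\mathbf{r}_{\epsilon\epsilon'}$. The cross terms cancel in the sum over signs, so that
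\begin{equation}
\frac14\sum_{\epsilon\epsilon'}\frac{\overline\kappa\,\mathbf{q}_{\epsilon\epsilon'}^2}{2\mu}
=\frac{\mathbf{p}_z^2}{4\mu}+\frac{2-\kappa_b}{2m_b}\mathbf{p}_x^2+\frac{2-\kappa_c}{2m_c}\mathbf{p}_y^2 .
\end{equation}
Hence $H_T$ equals $\frac12h_{bb}(\kappa_b)+\frac12h_{cc}(\kappa_c)$ plus the average of four copies of $h_{bc}(\overline\kappa)$, written in the variables $(\mathbf{r}_{\epsilon\epsilon'},\mathbf{q}_{\epsilon\epsilon'})$. Each term is bounded below by its ground-state energy, which increases with the kinetic coefficient. For every $\kappa\leq\overline\kappa$ we obtain
\begin{equation}
m\geq\tfrac12E_0^{bb}(\kappa_b)+\tfrac12E_0^{cc}(\kappa_c)+E_0^{bc}(\kappa).
\label{eq:HP}
\end{equation}

The second step is to bound $E_0(\kappa)$ for $\kappa\geq1$ by physical masses. We drop the flavor index. Let $u(r)$ be the normalized reduced radial function of the level $E_\ell(\kappa)$, and let $h_\ell$ be the radial Hamiltonian. Integration by parts gives
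\begin{equation}
\langle ru|h_\ell-E_\ell|ru\rangle=\frac{\kappa}{2\mu_f}.
\end{equation}
We also have $h_{\ell+1}-h_\ell=\kappa(\ell+1)/(\mu_fr^2)$. Using $ru$ as a trial function for $h_{\ell+1}$, we find
\begin{equation}
(E_{\ell+1}-E_\ell)\langle r^2\rangle\leq\frac{\kappa}{2\mu_f}(2\ell+3).
\label{eq:Gap}
\end{equation}
The oscillator spectrum implies $\langle\mathbf{p}^2\rangle+a^2\langle r^2\rangle\geq(2\ell+3)a$ for all $a>0$. Optimizing over $a$ gives
\begin{equation}
\langle\mathbf{p}^2\rangle\langle r^2\rangle\geq\tfrac14(2\ell+3)^2 .
\label{eq:Unc}
\end{equation}
Put $\tau=\ln\kappa$. By the Feynman-Hellmann theorem, $dE_\ell/d\tau=\kappa\langle\mathbf{p}^2\rangle/(2\mu_f)$. Eliminating $\langle r^2\rangle$ between Eqs.~(\ref{eq:Gap}) and (\ref{eq:Unc}), we get
\begin{equation}
\frac{dE_\ell}{d\tau}\geq n_\ell\,(E_{\ell+1}-E_\ell),\qquad n_\ell=\frac{2\ell+3}{4}.
\label{eq:Chain}
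\end{equation}
The case $\ell=0$ is the Bertlmann-Martin inequality \cite{BM}. Its right-hand side contains $E_1$ at an unphysical mass, but that energy is controlled by the next inequality, and so on.

The whole chain can be integrated. Fix an integer $N\geq0$ and replace $n_N$ by zero, which keeps Eq.~(\ref{eq:Chain}) valid. Define
\begin{eqnarray}
P_\ell(\kappa)&=&\frac{\Gamma(\ell+3/2)}{\Gamma(3/2)\,\ell!}\,\kappa^{-3/4}\big(1-\kappa^{-1/2}\big)^\ell,\quad \ell<N,\notag\\
P_N(\kappa)&=&1-\sum_{\ell<N}P_\ell(\kappa).
\label{eq:Weights}
\end{eqnarray}
These weights are nonnegative for $\kappa\geq1$, because the untruncated binomial series sums to one. Differentiation shows that
\begin{equation}
\frac{dP_\ell}{d\tau}=n_{\ell-1}P_{\ell-1}-n_\ell P_\ell,\qquad P_\ell(1)=\delta_{\ell0},
\end{equation}
with $P_{-1}=0$. For $0\leq\sigma\leq\tau$ consider
\begin{equation}
F(\sigma)=\sum_{\ell=0}^NP_\ell(e^{\sigma})E_\ell(e^{\tau-\sigma}).
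\end{equation}
Its derivative is
\begin{equation}
F'(\sigma)=\sum_{\ell=0}^NP_\ell\Big[n_\ell(E_{\ell+1}-E_\ell)-\frac{dE_\ell}{d\tau}\Big]\leq0 .
\end{equation}
Therefore $F(0)\geq F(\tau)$, that is,
\begin{equation}
E_0^f(\kappa)\geq\mathcal{M}_f(\kappa)\equiv\sum_{\ell=0}^NP_\ell(\kappa)M^f_\ell .
\label{eq:Ladder}
\end{equation}
Together with Eq.~(\ref{eq:HP}), this proves our main result,
\begin{equation}
m\geq\tfrac12\mathcal{M}_{bb}(\kappa_b)+\tfrac12\mathcal{M}_{cc}(\kappa_c)+\mathcal{M}_{bc}(\kappa),
\label{eq:Main}
\end{equation}
for all $N$, all $\kappa_b,\kappa_c\in[1,2]$, and $1\leq\kappa\leq\overline\kappa$. The potentials have disappeared, and the quark masses enter only through $w$. The choice $N=0$ reproduces Eq.~(\ref{eq:Naive}).

The bound is sharp. For a common harmonic potential the meson frequencies are $\omega_{bc}=\omega$, $\omega_{bb}=\omega\sqrt{2w}$, and $\omega_{cc}=\omega\sqrt{2(1-w)}$. As $N\to\infty$, the sum $\sum_\ell P_\ell(\ell+3/2)$ tends to $3\sqrt\kappa/2$, so Eq.~(\ref{eq:Ladder}) becomes an equality. For $\kappa_b=\kappa_c=4/3$ and $\kappa=\overline\kappa$, the right-hand side of Eq.~(\ref{eq:Main}) is then
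\begin{equation}
2m_b+2m_c+\frac32\Big[\frac{\sqrt3}{2}(\omega_{bb}+\omega_{cc})+\frac{\omega}{\sqrt2}\Big].
\end{equation}
This is the exact ground-state energy of $H_T$, whose potential is proportional to $\frac34(x^2+y^2)+z^2$.

The bound also holds if a common linear part of the potentials is replaced, in the tetraquark, by a connected double-$Y$ string of the same tension. Let $l_i$ be the four legs of the string and $l$ its central link. Then $x\leq l_1+l_2$, $y\leq l_3+l_4$, and $r_{ij}\leq l_i+l+l_j$ for a quark-antiquark pair. It follows that $\frac12(x+y)+\frac14\sum r_{\epsilon\epsilon'}\leq l+\sum l_i$, so the string can only raise the energy.

\begin{table*}[t]
\caption{Evaluation of Eq.~(\ref{eq:Main}) with $N=2$. Masses are in MeV. The entries $M_1$ and $M_2$ in the last row are lower limits.}
\label{tab:Mass}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$f$ & $\sqrt{\kappa}$ & $M_0$ & $M_1$ & $M_2$ & $P_0$ & $P_1$ & $P_2$ & $\mathcal{M}_f$\\
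\hline
$bb$ & 1.30 & 9460.4 & 9899.9 & 10163.7 & 0.67466 & 0.23354 & 0.09180 & 9627.6\\
$cc$ & 1.15 & 3096.9 & 3525.3 & 3822.5 & 0.81087 & 0.15865 & 0.03048 & 3187.0\\
$bc$ & 1.20 & 6339.0 & 6712.6 & 6993.1 & 0.76073 & 0.19018 & 0.04909 & 6442.2
\end{tabular}
\end{ruledtabular}
\end{table*}

The numerical input is collected in Table~\ref{tab:Mass}. For charmonium we use $J/\psi$, the $\chi_{cJ}$ centroid, and the centroid of $\psi(3770)$, $\psi_2(3823)$, and $\psi_3(3842)$. For bottomonium we use $\Upsilon$, the $\chi_{bJ}$ centroid, and $\Upsilon_2(1D)$ \cite{PDG}. The last mass stands in for the $1D$ centroid, and an error of $10~\mathrm{MeV}$ in it would move the bound by $0.5~\mathrm{MeV}$. The $B_c^\ast$ mass is taken from Ref.~\cite{ATLASBc}.

The $P$- and $D$-wave centroids of $B_c$ have not been measured. In these waves the spin-spin term is negligible, and we take the potential to be flavor independent. Then $h_{bc}=(h_{bb}+h_{cc})/2$, which gives the known inequality $M_\ell^{bc}\geq(M_\ell^{bb}+M_\ell^{cc})/2$ \cite{NL} used in the table.

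We choose $\sqrt{\kappa_b}=1.3$ and $\sqrt{\kappa_c}=1.15$. The right-hand side of Eq.~(\ref{eq:Kappa}) is concave in $w$. It equals $1.2039$ at $m_b/m_c=2$ and $1.2005$ at $m_b/m_c=3.75$. Thus $\sqrt\kappa=1.2$ is allowed throughout this range, which covers the usual constituent masses. The result is
\begin{equation}
m\geq12.849(2)~\mathrm{GeV},
\label{eq:Lower}
\end{equation}
where the error is that of the input masses, mainly $m_{B_c^\ast}$. The limit rises by $2.4~\mathrm{MeV}$ for every $10~\mathrm{MeV}$ by which the two $B_c$ centroids exceed the tabulated values. Flavor independence can also be avoided altogether. The choice $\kappa_b=\kappa_c=1.8$, $\kappa=1$ needs no excited $B_c$ level and gives $m\geq12.803(2)~\mathrm{GeV}$.

The same method can be tested against lattice QCD. The Hamiltonian of a spin-$3/2$ baryon $QQQ$ is $\frac12\sum_{i<j}h_{QQ}(4/3)$ \cite{BMR}, so its mass is at least $\frac32\mathcal{M}_{QQ}(4/3)$. This gives $4784~\mathrm{MeV}$ for $\Omega_{ccc}$ and $14331~\mathrm{MeV}$ for $\Omega_{bbb}$. The lattice values, $4796(8)(18)$ and $14366(9)(20)~\mathrm{MeV}$ \cite{Brown}, obey these limits and exceed them by only $12$ and $35~\mathrm{MeV}$.

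For an upper bound we specify the potential. We take $V_f=C\ln r+\mathrm{const}_f$ \cite{QR}, with the constants fixed by the three vector mesons. The lowest $S$, $P$, and $D$ eigenvalues of $-\nabla^2+\ln r$ are $1.0443$, $1.64$, and $2.01$. With $C=0.74~\mathrm{GeV}$, the four measured orbital splittings in Table~\ref{tab:Mass} are reproduced to about $15~\mathrm{MeV}$.

The best Gaussian $\exp(-r^2/4s)$ for a meson has $s=3/(4\mu_fC)$ and kinetic energy $C/2$. Its energy exceeds $M_0^f$ by $C\delta$, where
\begin{equation}
\delta=\tfrac12[1+\ln3+\psi(3/2)]-1.0443=0.0232
\end{equation}
and $\psi$ is the digamma function. For the tetraquark we use
\begin{equation}
\Phi\propto\exp\Big[-\frac{1}{4s_0}\Big(\frac{x^2}{3w}+\frac{2y^2}{5(1-w)}+\frac{8z^2}{7}\Big)\Big],
\label{eq:Phi}
\end{equation}
with $s_0=3/(4\mu C)$. Its kinetic energy is $C(\frac13+\frac25+\frac27)=\frac{107}{105}C$. The variances of the $bb$, $cc$, and $bc$ separations exceed those of the meson Gaussians by the factors $\frac32$, $\frac54$, and $\frac32+\frac w8$. The variational principle gives
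\begin{equation}
\frac{m-m_0}{C}\leq2\delta+\frac{2}{105}+\frac14\ln\frac{15}{8}+\frac12\ln\Big(\frac32+\frac w8\Big).
\end{equation}
For $w\leq1/3$ the right-hand side is below $0.4392$, and $m\leq12.943~\mathrm{GeV}$. The two limits can be summarized as
\begin{equation}
m=(12.896\pm0.047)~\mathrm{GeV}.
\label{eq:Window}
\end{equation}
Only the upper end of this interval depends on the shape of the potential.

The interval is half as wide as that of Ref.~\cite{AAS}. For the Hamiltonians (\ref{eq:H}), Eq.~(\ref{eq:Lower}) alone excludes the central value of that work and nearly four fifths of its error band. It also excludes the value $12.37^{+0.19}_{-0.16}~\mathrm{GeV}$ \cite{WangChen} as the mass of a $\overline33$ state. The quark-model results $12.859$ \cite{Galkin}, $12.868$ \cite{WMZ}, $12.944$ \cite{Wang26}, and $12.972~\mathrm{GeV}$ \cite{Liu} all lie above the lower limit, the first two by less than $20~\mathrm{MeV}$.

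Equation (\ref{eq:Main}) applies to other flavors as well, if annihilation is neglected. With $w=1/2$, $\kappa_b=\kappa_c=4/3$, and $\kappa=\overline\kappa$, it gives for the tensor states
\begin{equation}
m_{cc\overline c\overline c}\geq6.445~\mathrm{GeV},\quad m_{bb\overline b\overline b}\geq19.174~\mathrm{GeV}.
\end{equation}
The second limit is more than $0.6~\mathrm{GeV}$ above the recent sum rule value $(18.530\pm0.086)~\mathrm{GeV}$ \cite{AAS26}.

According to Eq.~(\ref{eq:Lower}), $T$ lies at least about $170~\mathrm{MeV}$ above the $B_c^\ast B_c^\ast$ threshold at $12.678~\mathrm{GeV}$. All three decays to ground-state mesons are therefore open.

\section{Decay $T\rightarrow B_c^-B_c^-$}
\label{sec:PP}

In Ref.~\cite{AAS} the couplings of $T$ were extracted from three-point functions without gluon exchange. Lucha, Melikhov, and Sazdjian have pointed out that such diagrams factorize into functions of the two meson momenta \cite{LMS}. At fixed meson virtualities they are polynomial in the squared tetraquark momentum, and thus do not determine the residue at its pole. This motivates a calculation from the interaction that causes the decay.

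The Hamiltonian (\ref{eq:H}) conserves $S$ and $L$ separately. The tetraquark has $(S,L)=(2,0)$. For $J^{\mathrm P}=2^+$, the pairs $B_cB_c$ and $B_cB_c^\ast$ have $(S,L)=(0,2)$ and $(1,2)$. Both decays are therefore forbidden by Eq.~(\ref{eq:H}) for any potential, even when color mixing is included. Spin-orbit operators are orbital vectors and cannot connect $L=0$ with $L=2$. At first order only the tensor force remains:
\begin{eqnarray}
W&=&\sum_{i<j}c_{ij}\frac{t_{ij}}{r_{ij}^3}S_{ij}(\hat{\mathbf r}_{ij}),\notag\\
S_{ij}(\mathbf n)&=&3(\boldsymbol\sigma_i\cdot\mathbf n)(\boldsymbol\sigma_j\cdot\mathbf n)-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j .
\end{eqnarray}
Its radial form is that of one-gluon exchange, for which $t_{ij}=\alpha_s/(3m_im_j)$.

We evaluate the transition in the Born approximation, as is customary for quark rearrangement \cite{BS,Wang26}. The initial function is Eq.~(\ref{eq:Phi}). The final one is $\phi(r_{13})\phi(r_{24})e^{i\mathbf k\cdot\mathbf R}$, where $\phi\propto\exp(-r^2/4s_0)$ and $\mathbf R=(1-w)\mathbf x+w\mathbf y$ joins the two mesons. The pairs $13$ and $24$ do not contribute, since neither $S_{13}$ nor $S_{24}$ turns the spin triplet $13$ into a singlet.

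Let $|11\rangle$ be the color state in which $13$ and $24$ are singlets, so that $\langle11|\overline33\rangle=1/\sqrt3$. From $c_{13}|11\rangle=|11\rangle$ and $c_{12}+c_{13}+c_{14}=1$ we get
\begin{equation}
\langle11|c_{ij}|\overline33\rangle=\pm\frac{1}{2\sqrt3},
\label{eq:Color}
\end{equation}
with the upper sign for the pairs $12$, $34$ and the lower sign for $14$, $23$.

The product $\Phi\phi\phi$ of normalized functions equals a constant $O$ times a Gaussian probability density. We take $m_b=4.8~\mathrm{GeV}$ and $m_c=1.6~\mathrm{GeV}$, so that $w=1/4$ and $s_0=0.845~\mathrm{GeV}^{-2}$. Then $O^2=(12.23\,s_0)^{3/2}$. The nonzero covariances per Cartesian component are, in units of $s_0$,
\begin{equation}
\langle xx\rangle=\tfrac{93}{74},\ \ \langle yy\rangle=\tfrac{165}{74},\ \ \langle xy\rangle=\tfrac{45}{74},\ \ \langle zz\rangle=\tfrac{7}{11}.
\end{equation}
The variance of $\mathbf R$ is $u_R=1.074\,s_0$. We denote the variance of $\mathbf r_{ij}$ by $u_{ij}$ and its covariance with $\mathbf R$ by $d_{ij}$.

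At fixed $\mathbf r=\mathbf r_{ij}$, the mean of $e^{-i\mathbf k\cdot\mathbf R}$ is $e^{\xi-k^2u_R/2}e^{-i\mathbf q\cdot\mathbf r}$, where $\mathbf q=\mathbf kd_{ij}/u_{ij}$ and $\xi=k^2d_{ij}^2/(2u_{ij})$. The angular integral selects the $D$ wave. Term-by-term integration of the series for $j_2$ gives the radial integral
\begin{equation}
\int_0^\infty\frac{dr}{r}j_2(qr)e^{-r^2/2u_{ij}}=\frac{2\xi}{15}\,{}_1F_1\big(1;\tfrac72;-\xi\big).
\end{equation}
After Kummer's transformation, the spatial matrix element of $t_{ij}S_{ij}/r_{ij}^3$ becomes $-Oe^{-k^2u_R/2}a_{ij}S_{ij}(\hat{\mathbf k})$, with
\begin{equation}
a_{ij}=\sqrt{\frac2\pi}\,\frac{t_{ij}}{u_{ij}^{3/2}}\,\frac{2\xi}{3}\sum_{n=0}^\infty\frac{\xi^n}{n!\,(2n+5)}.
\label{eq:aij}
\end{equation}
By symmetry $a_{14}=a_{23}$.

On the final spin singlets one may replace $\boldsymbol\sigma_3$ by $-\boldsymbol\sigma_1$ and $\boldsymbol\sigma_4$ by $-\boldsymbol\sigma_2$. These signs compensate those in Eq.~(\ref{eq:Color}), and the four terms add. We take all initial spins up and write $\hat k_+=\hat k_x+i\hat k_y$. Acting with $S_{12}(\hat{\mathbf k})$ and projecting $13$ on the singlet leaves the pair $24$, up to a sign, in the state
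\begin{equation}
\frac{3\hat k_+}{\sqrt2}\big(\hat k_z|\!\uparrow\uparrow\rangle+\hat k_+|\!\downarrow\uparrow\rangle\big).
\label{eq:Spin}
\end{equation}
The squared norm of its singlet part has the angular average $\frac94\cdot\frac8{15}=\frac65$.

Antisymmetrization of the final state doubles the amplitude. The golden rule multiplies the mean squared amplitude by $kE_1E_2/(\pi m)=mk/(4\pi)$, where $E_{1,2}$ are the meson energies, and identical mesons bring a factor $1/2$. The width is
\begin{equation}
\Gamma[T\to B_c^-B_c^-]=\frac{mk\,O^2}{20\pi}e^{-k^2u_R}(a_{12}+a_{34}+2a_{14})^2 .
\label{eq:GPP}
\end{equation}

We fix $t_{ij}$ from the measured fine structure. For a $P$-wave multiplet,
\begin{equation}
t_f\langle r^{-3}\rangle=\tfrac{5}{72}(3m_{\chi_1}-2m_{\chi_0}-m_{\chi_2}),
\end{equation}
which is $10.2~\mathrm{MeV}$ for charmonium and $3.3~\mathrm{MeV}$ for bottomonium. The best $P$-wave Gaussian in the logarithmic potential has $\langle r^{-3}\rangle=\frac13\sqrt{2/\pi}\,(4\mu_fC/5)^{3/2}$. For the mixed pairs we set $t_{bc}=\sqrt{t_{bb}t_{cc}}$. The resulting values are listed in Table~\ref{tab:Decay}. At $m=12.90~\mathrm{GeV}$ one has $k=1.494~\mathrm{GeV}$ and
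\begin{equation}
\Gamma[T\to B_c^-B_c^-]\approx65~\mathrm{keV}.
\end{equation}
Varying $m$ within Eq.~(\ref{eq:Window}) changes this by less than $20\%$. The errors from the Gaussian functions and the neglected final-state interaction are not controlled and may amount to a factor of a few. The value $16.3~\mathrm{MeV}$ of Ref.~\cite{AAS} is $250$ times larger.

\begin{table}[t]
\caption{Input and results for Eq.~(\ref{eq:aij}). The $t_{ij}$ are in $\mathrm{GeV}^{-2}$ and the $a_{ij}$ in MeV.}
\label{tab:Decay}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$ij$ & $t_{ij}$ & $u_{ij}/s_0$ & $|d_{ij}|/s_0$ & $a_{ij}(B_cB_c)$ & $a_{ij}(B_cB_c^\ast)$\\
\hline
12 & 0.0073 & 1.257 & 1.095 & 1.24 & 0.89\\
34 & 0.117 & 2.230 & 1.014 & 2.87 & 2.21\\
14, 23 & 0.029 & 1.812 & 1.054 & 1.43 & --
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Decay $T\rightarrow B_c^-B_c^{\ast-}$}
\label{sec:PV}

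Let $13$ be the pseudoscalar and $24$ the vector meson. The color and spatial matrix elements are those of Sec.~\ref{sec:PP}, and the replacement $\boldsymbol\sigma_3\to-\boldsymbol\sigma_1$ still holds. The pair $24$ is now a triplet both before and after the decay, so $\boldsymbol\sigma_4$ may be replaced by $+\boldsymbol\sigma_2$. With the signs of Eq.~(\ref{eq:Color}), the amplitude is proportional to
\begin{equation}
a_{12}-a_{34}-a_{14}+a_{23}=a_{12}-a_{34}.
\end{equation}
The quark-antiquark terms cancel, and the diquark and antidiquark terms interfere destructively. For four quarks of one flavor the amplitude vanishes. This is a check of the signs, since charge conjugation forbids the decay of a $2^{++}$ state to $\eta_cJ/\psi$.

The squared norm of the triplet part of Eq.~(\ref{eq:Spin}) has the angular average $\frac92\cdot\frac2{15}+\frac65=\frac95$. The mesons are distinct, and $E_1E_2=m^2/4$ to high accuracy. Therefore
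\begin{equation}
\Gamma[T\to B_c^-B_c^{\ast-}]=\frac{3mk\,O^2}{20\pi}e^{-k^2u_R}(a_{12}-a_{34})^2 .
\label{eq:GPV}
\end{equation}
For $k=1.352~\mathrm{GeV}$ we obtain
\begin{equation}
\Gamma[T\to B_c^-B_c^{\ast-}]\approx9~\mathrm{keV}.
\end{equation}
The interference makes this number less certain than the previous one, but its smallness does not rely on the cancellation. If the two terms added, the width would be about $50~\mathrm{keV}$. In Ref.~\cite{AAS} this mode is the dominant one, with a width of $25.2~\mathrm{MeV}$.

\section{Decay $T\rightarrow B_c^{\ast-}B_c^{\ast-}$}
\label{sec:VV}

Two vector mesons can have $(S,L)=(2,0)$, so this is the only one of the three channels allowed by Eq.~(\ref{eq:H}). No small parameter suppresses it, and we only estimate its time scale.

The overlap of $\Phi$ with the final spatial function of Sec.~\ref{sec:PP} is $Oe^{-k^2u_R/2}$. Its square integrates to
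\begin{equation}
\int\frac{d^3k}{(2\pi)^3}O^2e^{-k^2u_R}=\frac{O^2}{(4\pi u_R)^{3/2}}=0.86 .
\end{equation}
Most of $\Phi$ is thus already a wave packet of two ground-state mesons. Let us neglect their mutual interaction and exchange overlap. The kinetic energy $\varepsilon=k^2/m_{B_c^\ast}$ is then distributed as $\sqrt\varepsilon\,e^{-\varepsilon/\theta}$, with
\begin{equation}
\theta=\frac{1}{m_{B_c^\ast}u_R}\approx0.17~\mathrm{GeV}.
\end{equation}
The mean energy of the packet is $2m_{B_c^\ast}+3\theta/2\approx12.94~\mathrm{GeV}$, close to the variational energy of $\Phi$. Its survival probability is $(1+\theta^2t^2)^{-3/2}$, whose time integral is $1/\theta$.

The effective width of $T$ is therefore of order $0.2~\mathrm{GeV}$. This is the dispersal rate of a packet rather than the width of a pole. It suggests a broad structure, in line with the absence of a low resonance in Ref.~\cite{Wu} and in contrast to the MeV-scale widths of Ref.~\cite{Wang26}. The two $D$-wave modes would then have a combined branching ratio below $10^{-3}$. Even with the $B_c^\ast B_c^\ast$ width of $14~\mathrm{MeV}$ quoted in Ref.~\cite{AAS}, it would be below $1\%$.

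\section{Summary}
\label{sec:Sum}

We have proved that the mass of the tensor diquark-antidiquark state obeys Eq.~(\ref{eq:Main}), which contains only meson masses and the ratio $m_b/m_c$. The inequality is valid for confining potentials of any shape, extends to a connected string, and is exact for the oscillator. It raises the potential-independent limit from $12.618$ to $12.849~\mathrm{GeV}$ and places $T$ well above all three $B_c^{(\ast)}B_c^{(\ast)}$ thresholds. For the logarithmic potential the mass is confined to $(12.896\pm0.047)~\mathrm{GeV}$.

The decays to $B_c^-B_c^-$ and $B_c^-B_c^{\ast-}$ violate heavy-quark spin conservation and start with the tensor force. Their Born widths, Eqs.~(\ref{eq:GPP}) and (\ref{eq:GPV}), add up to less than $0.1~\mathrm{MeV}$, compared with $41.5~\mathrm{MeV}$ in the sum rule analysis. Searches for $T$ should concentrate on $B_c^{\ast-}B_c^{\ast-}$, that is, on two $B_c^-$ mesons accompanied by two soft photons.

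The mass bounds refer to the $\overline{\mathbf 3}_c\otimes\mathbf 3_c$ configuration in nonrelativistic dynamics. They are not theorems of full QCD, although their baryon analogues agree with lattice data. They also do not locate a pole of the scattering amplitude, which the coupling to the continuum may shift or remove. For the same reason the full width has only been estimated, and its determination requires a study of $B_c^\ast B_c^\ast$ scattering.

\end{document}
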